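\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\TC{\mathrm{TC}}
\def\P{\mathrm{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\SO{\mathrm{SO}}

\title{The symmetric topological complexity of $\SO(3)$ as a consequence of the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Gonz\'alez's theorem $\TC^S(\SO(3))=5$. Earlier proofs of the lower bound go through the integral cohomology of the space of unordered pairs of points in $\P^3$. Here the bound comes from one homotopy and the degree of one map: four symmetric motion planning rules would produce an odd map $S^4\to S^3$. Short proofs are also given for the two companion results, which describe that cohomology and identify $\TC^S$ with the least number of local rules in a symmetric motion planner.
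\end{abstract}

\section{Main results}

Write $F(X,2)$ for the space of ordered pairs of distinct points of a space $X$, and $B(X,2)$ for its quotient by the involution $(a,b)\mapsto(b,a)$. A \emph{rule} on an invariant subset $U\subset F(X,2)$ is a continuous map $s\colon U\to X^{[0,1]}$ such that $s(a,b)$ is a path from $a$ to $b$ and $s(b,a)(t)=s(a,b)(1-t)$.

\begin{definition}[\cite{FG}]
The symmetric topological complexity $\TC^S(X)$ is the least $k$ for which $F(X,2)$ can be covered by $k$ invariant open sets, each carrying a rule.
\end{definition}

On passing to orbit spaces, rules become the local sections of the end-points fibration over $B(X,2)$. So this is the invariant used in~\cite{G}, with the same normalization; the one in~\cite{FG} is larger by a unit.

\smallskip
The following three theorems are due to Gonz\'alez~\cite[Theorems~1.3--1.5]{G}. The definition of a symmetric motion planner is recalled in Section~\ref{planners}. Throughout, $\P^m$ is real projective $m$-space, $\SO(3)$ is identified with $\P^3$, and (co)homology is integral unless stated otherwise.

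\begin{theorem}\label{rules}
For a smooth manifold $X$, the least number of local rules in a symmetric motion planner equals $\TC^S(X)$.
\end{theorem}

\begin{theorem}\label{main}
$\TC^S(\SO(3))=5$. Hence a robot with state space $\SO(3)$ has a symmetric motion planner with five local rules, and none with fewer.
\end{theorem}

\begin{theorem}\label{coho}
In dimensions $0,\ldots,5$, the groups $H^*(B(\SO(3),2))$ are
$$\Z,\qquad 0,\qquad \Z/2\oplus\Z/2,\qquad \Z\oplus\Z/2,\qquad \Z/4,\qquad \Z/2,$$
and all higher groups vanish. If $c\colon B(\SO(3),2)\to\P^\infty$ classifies the double cover by $F(\SO(3),2)$ and $\omega$ generates $H^2(\P^\infty)$, then $c^*(\omega^2)$ is the element of order $2$ in $\Z/4$.
\end{theorem}

The main purpose of this paper is a simpler proof of Theorem~\ref{main}, whose hard part is the inequality $\TC^S(\P^3)\geq5$. In~\cite{G} this inequality is deduced from Theorem~\ref{coho}. That theorem in turn rests on Haefliger's description of mod~2 cohomology, a $\mathrm{Sq}^1$-calculation, and a spectral sequence with twisted coefficients. Dom\'{\i}nguez, Gonz\'alez and Landweber~\cite{DGL} recover the inequality from the integral cohomology ring of $B(\P^m,2)$, which they compute using the Bockstein spectral sequence and the cohomology of the dihedral group (see also~\cite{GL2}). Crabb~\cite[Section~4]{Crabb} points out that the nonvanishing of the relevant integral Euler class is implicit in Mahowald's nonembedding theorem for $\P^{2^r+1}$~\cite{Mah}.

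\smallskip
The proof below uses no characteristic classes, cohomology operations or spectral sequences. Four rules give an odd map to $S^3$ from the space of pairs of perpendicular lines in $\R^4$. The pairs lying in $\R^3$ form a $3$-manifold that cuts $S^4$ into two antipodal halves. Tilting one line out of $\R^3$ shows that the map has degree zero on this $3$-manifold. It therefore extends over one half, and then by oddness over all of $S^4$, which is impossible.

\smallskip
Sections~\ref{lines} and~\ref{proof} contain the whole proof of $\TC^S(\SO(3))=5$. The statement about planners follows from Theorem~\ref{rules}, proved in Section~\ref{planners}. Theorem~\ref{coho} is no longer needed for Theorem~\ref{main}; it is proved in Section~\ref{cohomology} for its own sake.

\begin{remark}{\em
Several ingredients are borrowed. Proposition~\ref{level} is a form of the Gonz\'alez--Landweber characterization of $\TC^S(\P^m)$~\cite{GL}. Its proof condenses theirs, which combines the path lifting of~\cite{FTY} with the bisector trick of~\cite{BFG}. The upper bound is obtained as in~\cite{G}, from the classical embedding $\P^3\subset\R^5$ of~\cite{Hopf,VG}. The hypersurface in $S^4$ is Cartan's isoparametric cubic~\cite{Cartan}. Extending an odd map from the zero set of an odd function is a standard device; compare~\cite[Appendix~B]{Crabb}. Restricting to $\P^2\subset\P^3$ parallels the proof that $\P^3\not\subset\R^4$ through the normal bundle of $\P^2$, recalled in~\cite{Freedman}. The contribution here is the degree argument for Proposition~\ref{key}, together with the calculation in Section~\ref{cohomology}.
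}\end{remark}

\section{$\TC^S$ and pairs of perpendicular lines}\label{lines}

Let $[x]$ denote the line spanned by a nonzero vector $x$. Let $V_n$ be the space of orthonormal pairs $(u,v)$ in $\R^n$, and $Y_n$ the space of ordered pairs of perpendicular lines in $\R^n$. The map $p\colon V_n\to Y_n$, $p(u,v)=([u],[v])$, is a $4$-sheeted covering. Call $f\colon Y_n\to\R^k$ \emph{odd} if $f(b,a)=-f(a,b)$. All maps are continuous.

\begin{proposition}[Compare~\cite{GL}]\label{level}
$\TC^S(\P^m)\leq k$ if and only if there is a nowhere zero odd map $f\colon Y_{m+1}\to\R^k$.
\end{proposition}

\begin{proof}
Suppose that invariant open sets $U_1,\ldots,U_k$ with rules $s_1,\ldots,s_k$ cover $F(\P^m,2)$. Choose an invariant partition of unity $\{\rho_i\}$ subordinate to this cover. For $(u,v)\in V_{m+1}$ put
$$x=(u+v)/\sqrt2,\qquad y=(u-v)/\sqrt2.$$
When $([x],[y])\in U_i$, the lift of $s_i([x],[y])$ to $S^m$ that starts at $x$ ends at $\varepsilon_iy$, where $\varepsilon_i=\pm1$ is a locally constant function of $(u,v)$. Then $f_i=\varepsilon_i\,\rho_i([x],[y])$, extended by zero, is continuous on $V_{m+1}$, and the $f_i$ have no common zero.

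Replacing $(u,v)$ by $(-u,-v)$, $(u,-v)$ or $(v,u)$ replaces $(x,y)$ by $(-x,-y)$, $(y,x)$ or $(x,-y)$, respectively. The first change preserves $\varepsilon_i$. So does the second, because $s_i([y],[x])$ is the reverse of $s_i([x],[y])$. The third reverses the sign of $\varepsilon_i$. Thus $(f_1,\ldots,f_k)$ descends to an odd map on $Y_{m+1}$.

\smallskip
Conversely, let $f=(f_1,\ldots,f_k)$ be given. For linearly independent unit vectors $x,y$, the lines $[x+y]$ and $[x-y]$ are perpendicular, and we set $\varphi_i(x,y)=f_i([x+y],[x-y])$. This function is symmetric in $x$ and $y$, and it changes sign when either of them does. The invariant open sets $U_i=\{([x],[y]):\varphi_i(x,y)\neq0\}$ cover $F(\P^m,2)$. On $U_i$, the condition $\varphi_i(x,y)>0$ determines the representatives $x,y$ up to a common sign. With these representatives,
\begin{equation}\label{geodesic}
s_i([x],[y])(t)=[(1-t)x+ty]
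\end{equation}
is a rule on $U_i$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

Two textbook theorems are used.
\begin{itemize}
\item \emph{Borsuk--Ulam theorem}~\cite[Corollary~2B.7]{Hatcher}: there is no map $G\colon S^4\to S^3$ with $G(-x)=-G(x)$.
\item \emph{Hopf's extension theorem}~\cite[Chapter~3, \S6]{GP}: if $W$ is a compact connected oriented smooth $4$-manifold with boundary, then every map $\partial W\to S^3$ of degree zero extends over $W$. (The continuous version follows from the smooth one by approximation and homotopy extension.)
\end{itemize}

\begin{proposition}\label{key}
There is no odd map $Y_4\to S^3$.
\end{proposition}

\begin{proof}
Let $\Sigma\cong S^4$ be the sphere $\mathrm{tr}(A^2)=2$ in the $5$-dimensional space of traceless symmetric $3\times3$ matrices. A matrix in $\Sigma$ is singular exactly when its eigenvalues are $1,-1,0$. So
$$([u],[v])\longmapsto uu^T-vv^T\qquad\qquad((u,v)\in V_3)$$
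identifies $Y_3$ with the zero set of $\det\colon\Sigma\to\R$, and switching the two lines becomes $A\mapsto-A$. Zero is a regular value: up to orthogonal conjugation a zero is $\mathrm{diag}(1,-1,0)$, and there the derivative of $\det$ along the tangent vector $\mathrm{diag}(1,1,-2)$ is $2$. Hence
$$W=\{A\in\Sigma:\det A\geq0\}$$
is a compact oriented $4$-manifold with boundary $Y_3$. Since $V_3\cong\SO(3)$ is connected, so is $Y_3$, and therefore so is $W$. Since $\det$ is odd, $W\cup(-W)=\Sigma$ and $W\cap(-W)=Y_3$.

Now suppose that $f\colon Y_4\to S^3$ is odd, and let $g$ be its restriction to $Y_3$. With $e$ a unit vector in $\R^4$ perpendicular to $\R^3$, the homotopy
\begin{equation}\label{tilt}
V_3\times[0,\pi/2]\to Y_4,\qquad (u,v,t)\mapsto\bigl([u],[v\cos t+e\sin t]\bigr)
\end{equation}
deforms $p\colon V_3\to Y_3\subset Y_4$ into a map that depends only on $u\in S^2$. So $g\circ p\colon V_3\to S^3$ factors through $S^2$ up to homotopy, and
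$$0=\deg(g\circ p)=\pm4\deg g.$$
By Hopf's theorem, $g$ extends to a map $G\colon W\to S^3$. Put $G(A)=-G(-A)$ for $A\in-W$. The two definitions agree on $Y_3$, because $g$ is odd. The resulting map $\Sigma\to S^3$ contradicts the Borsuk--Ulam theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A nowhere zero odd map to $\R^4$ can be normalized to land in $S^3$, so Propositions~\ref{level} and~\ref{key} give $\TC^S(\P^3)\geq5$.

For the opposite inequality, write $\R^4=\mathbb{C}^2$ and send the real line spanned by $(z,w)$ to the normalization of $(z^2,zw,w^2)$ in $S^5\subset\mathbb{C}^3$. This map is injective, since $(z^2,zw,w^2)$ determines $(z,w)$ up to sign, and it misses $(0,1,0)$. Stereographic projection from that point gives a continuous injection $h\colon\P^3\to\R^5$. The odd map $f(a,b)=h(a)-h(b)$ is nowhere zero on $Y_4$, so $\TC^S(\P^3)\leq5$, with five explicit rules given by~(\ref{geodesic}).

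The second assertion is now the case $X=\P^3$ of Theorem~\ref{rules}.
\end{proof}

\begin{remark}{\em
The argument needs the integer degree, in order to cancel the factor $4$. This is consistent with the observation in~\cite{G} that the mod~2 height of the double cover only yields $\TC^S(\P^3)\geq4$.
}\end{remark}

\section{Integral cohomology of $B(\P^3,2)$}\label{cohomology}

\begin{proof}[Proof of Theorem~\ref{coho}]
The subspace $Y_4$ is an equivariant deformation retract of $F(\P^3,2)$ (compare~\cite[Proposition~2.6]{Handel}): write two distinct lines as $[u\cos\theta\pm v\sin\theta]$ with $(u,v)\in V_4$ and $0<\theta<\pi/2$, and move $\theta$ linearly to $\pi/4$. So $B(\P^3,2)$ may be replaced by $B=V_4/D$, where $D$ is the dihedral group of order $8$ generated by $\rho(u,v)=(v,-u)$ and $\sigma(u,v)=(u,-v)$.

Regard $\R^4$ as the quaternions and write $v=uq$, with $q$ a unit imaginary quaternion. Then $V_4=S^3\times S^2$ and
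$$\rho(u,q)=(uq,q),\qquad\sigma(u,q)=(u,-q).$$
Hence $\pi_1(B)=D$, and $[u,q]\mapsto[q]$ is a fiber bundle $B\to\P^2$ with fiber a lens space $L=S^3/\langle q\rangle$, where $\pi_1(L)=\langle\rho\rangle=\Z/4$. The monodromy preserves the orientation of $L$, because $\sigma$ is the identity on the factor $S^3$. It acts on $H^2(L)=\Z/4$ by $-1$, because $\sigma\rho\sigma^{-1}=\rho^{-1}$. The cellular cochain complex of $\P^2$ with these twisted coefficients is $\Z/4\xrightarrow{-2}\Z/4\xrightarrow{0}\Z/4$. So the nonzero rows of $E_2^{i,j}=H^i(\P^2;H^j(L))$ in the Serre spectral sequence are
$$\begin{array}{c|ccc}
j=3&\Z&0&\Z/2\\
j=2&\Z/2&\Z/2&\Z/4\\
j=0&\Z&0&\Z/2\\ \hline
&i=0&i=1&i=2
\end{array}$$
The only possible differential is $d_2\colon E_2^{0,3}\to E_2^{2,2}$. For a small open ball $\Delta$ about $1\in S^3$, the image of $\Delta\times S^2$ in $B$ is an open copy of $\Delta\times\P^2$. Collapsing its complement and projecting to $\Delta$ gives a map $B\to\overline\Delta/\partial\Delta=S^3$ of degree $\pm1$ on each fiber. Thus $H^3(B)\to H^3(L)$ is onto and $d_2=0$. The extension in dimension $3$ splits, as its quotient is $\Z$. The group $H^2(B)$ is finite, so it equals $\mathrm{Ext}(D/[D,D],\Z)=\Z/2\oplus\Z/2$. The other groups can be read off the table.

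\smallskip
Since $2\omega=0$, it remains to check that $c^*(\omega^2)\neq0$. Consider $M=Y_3/\pm\subset B$. The antipodal map of $\Sigma$ reverses orientation and exchanges $W$ with $-W$, so it preserves the orientation of $Y_3$, and $M$ is orientable. As $V_3\to M$ is an $8$-sheeted covering, the homotopy~(\ref{tilt}) shows that $8[M]=0$ in $H_3(B)$.

On the other hand, $c|_M$ is homotopic to the inclusion $M\subset\Sigma/\pm=\P^4\subset\P^\infty$. The projective line of diagonal matrices meets $M$ transversally in three points, so $M$ is nonzero in $H_3(\P^4;\Z/2)=H_3(\P^\infty;\Z/2)$. Therefore $c_*\colon H_3(B)\to H_3(\P^\infty)=\Z/2$ is nonzero on the torsion subgroup. By the universal coefficient theorem, the torsion subgroup of $H^4$ is naturally $\mathrm{Hom}(\mathrm{Tors}\,H_3,\mathbb{Q}/\Z)$ for complexes of finite type. Hence $c^*$ is nonzero on $H^4(\P^\infty)$, which is generated by $\omega^2$.
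\end{proof}

\section{Symmetric motion planners}\label{planners}

\begin{definition}[\cite{G}]
A symmetric motion planner for $X$ with $k$ local rules is a partition of $F(X,2)$ into invariant sets $F_1,\ldots,F_k$, together with a rule $s_i$ on each $F_i$. Each $F_i$ is required to have an invariant open neighborhood $U_i$ and an equivariant homotopy $H_i\colon U_i\times[0,1]\to F(X,2)$ from the inclusion to a retraction onto $F_i$.
\end{definition}

The first half of the next proof follows~\cite{G}, which adapts~\cite{Farber}. In the second half, a triangulation replaces the use of Sard's theorem.

\begin{proof}[Proof of Theorem~\ref{rules}]
Given a planner with $k$ local rules, equivariance lets us write $H_i(a,b,t)=(\alpha_{a,b}(t),\alpha_{b,a}(t))$. Run through $\alpha_{a,b}$, then $s_i(H_i(a,b,1))$, and then $\alpha_{b,a}$ backwards, each in a third of the time. This is a rule on the open set $U_i$, so $\TC^S(X)\leq k$.

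Conversely, take $k=\TC^S(X)$ invariant open sets that carry rules and cover $F(X,2)$. Let $O_1,\ldots,O_k$ be their images in the smooth manifold $B(X,2)$. Triangulate $B(X,2)$ so finely that every closed simplex lies in some $O_i$, and let $K_i$ be the subcomplex formed by the closed simplices contained in $O_i$. The sets
$$G_i=K_i-(K_1\cup\cdots\cup K_{i-1})$$
partition $B(X,2)$. Their preimages $F_i$ therefore partition $F(X,2)$, and they inherit rules.

Being a subcomplex, $K_i$ is a strong deformation retract of an open neighborhood; call the retraction $r_i$. Since $G_i$ is open in $K_i$, the set $r_i^{-1}(G_i)$ is an open neighborhood of $G_i$. The deformation moves it into $G_i$, within $B(X,2)$, keeping $G_i$ fixed. Let $U_i$ be the preimage of $r_i^{-1}(G_i)$ in $F(X,2)$, and lift the deformation to a homotopy $H_i\colon U_i\times[0,1]\to F(X,2)$ starting at the inclusion. By uniqueness of path lifting, $H_i$ is equivariant and keeps $F_i$ fixed. It thus ends at a retraction onto $F_i$, as required.
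\end{proof}

\end{document}
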